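\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{prop}{section}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\dt}{\frac{\partial}{\partial t}}
\newcommand{\gG}{\Gamma}
\newcommand{\gD}{\Delta}
\newcommand{\N}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bj}{\overline{j}}
\newcommand{\bk}{\overline{k}}
\newcommand{\bm}{\overline{m}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Pluriclosed flow preserves generalized K\"ahler geometry]{A short proof
that pluriclosed flow preserves generalized K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

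\begin{abstract} Streets and Tian showed in \cite{ST3} that pluriclosed flow
preserves generalized K\"ahler structures, provided the two complex structures
are moved by suitable diffeomorphisms. We give a short proof which assumes only
standard existence and uniqueness theorems. The evolution equations for the
metric, the three-form and the complex structures all come from a single
contraction of the equation $\del\delb\omega = 0$ in holomorphic coordinates.
The complex structures satisfy a linear ordinary differential equation, which
also shows that the two pluriclosed flows have the same existence time.
\end{abstract}


\maketitle

\section{Introduction}

This note gives an elementary proof of the main theorem of \cite{ST3}. As is
required there for the flows to be defined, $M$ is a compact manifold without
boundary. For a Hermitian structure $(g,J)$ we write $\omega = g(J\cdot,\cdot)$
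and $d^c = \ii(\delb - \del)$, and we call the structure \emph{pluriclosed} if
$dd^c\omega = 0$. The following notion is due to Gates, Hull and Ro\v{c}ek
\cite{GHR} (see also \cite{Gualtieri}).

\begin{defn} Two Hermitian structures $(g,J_+)$ and $(g,J_-)$ with a common
metric form a \emph{generalized K\"ahler structure} if
\begin{align} \label{GK}
d^c_+\omega_+ = -d^c_-\omega_- = H, \qquad dH = 0.
\end{align}
\end{defn}

To any Hermitian structure we attach a closed real two-form, the Lee form, and
its dual vector field:
\begin{align} \label{defs}
\rho = -dd^*\omega - \ii\,\del\delb\log\det(g_{k\bm}), \qquad
\theta = -(d^*\omega)\circ J, \qquad X = \theta^{\sharp}.
\end{align}
The \emph{pluriclosed flow} of \cite{ST1} is
\begin{align} \label{PCF}
\dt\omega = -2\rho^{1,1} = 2\left(\del\del^*\omega + \delb\,\delb^*\omega
+ \ii\,\del\delb\log\det(g_{k\bm})\right).
\end{align}
Conventions in the literature differ by a constant rescaling of time, under
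which $X$ must be rescaled by the same constant. We use Riemannian adjoints and
the time scale in which K\"ahler solutions satisfy $\dt g = -2\Rc$. This is the
scale matching the vector field $X = (-Jd^*\omega)^{\sharp}$ of \cite{ST3}.

Given a generalized K\"ahler structure $(g,J_+,J_-)$, let $g_{\pm}(t)$, for
$t\in[0,T_{\pm})$, be the maximal solution of (\ref{PCF}) on $(M,J_{\pm})$
starting from $g$. Let $X_{\pm}(t)$ be the vector field of
$(g_{\pm}(t),J_{\pm})$, and define diffeomorphisms $\phi_{\pm}(t)$ by
$\dt\phi_{\pm} = X_{\pm}\circ\phi_{\pm}$ and $\phi_{\pm}(0) = \Id$.

\begin{thm}[\cite{ST3} Theorem 1.2] \label{mainthm} The times $T_+$ and $T_-$
have a common value $T$, and on $[0,T)$ the metrics $\phi_+(t)^*g_+(t)$ and
$\phi_-(t)^*g_-(t)$ have a common value $g(t)$. The triples
$(g(t),\phi_+(t)^*J_+,\phi_-(t)^*J_-)$ are generalized K\"ahler, and equal
$(g,J_+,J_-)$ at $t=0$.
\end{thm}

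The two flows are compared through the $B$-field renormalization group flow for
a metric and a closed three-form,
\begin{align} \label{flow}
\dt g = -2\Rc + \tfrac12 H^2, \qquad \dt H = \gD_d H,
\end{align}
where $H^2_{AB} = H_{ACE}H_B{}^{CE}$ and $\gD_d = -(dd^*+d^*d)$. Theorem 1.3 of
\cite{ST3} restates Theorem \ref{mainthm} by saying that (\ref{flow}) preserves
(\ref{GK}) when coupled to a parabolic flow of complex structures. We obtain
this with a linear flow. Let $D$ be the Levi-Civita connection, let $\gD^{\pm}$
be the rough Laplacian of the connection $D\mp\frac12 g^{-1}H$, and define
endomorphisms $P_{\pm}$ of $TM$ by
\begin{align} \label{Pdef}
g(Y,P_{\pm}Z) = \left(\Rc - \tfrac14H^2 \pm \tfrac12 d^*H\right)(Y,Z).
\end{align}

\begin{thm} \label{Bthm} Let $(g,J_+,J_-)$ be generalized K\"ahler, and let
$(g(t),H(t))$ solve (\ref{flow}) on $[0,S)$ with initial value
$(g,d^c_+\omega_+)$. Then the ordinary differential equation
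\begin{align} \label{ODE}
\dt J = [P_{\pm},J]
\end{align}
and the parabolic equation
\begin{align} \label{PDE}
\dt J = \gD^{\pm}J + [P_{\pm},J]
\end{align}
have the same solution $J_{\pm}(t)$ with initial value $J_{\pm}$, namely
$\phi_{\pm}(t)^*J_{\pm}$. For every $t\in[0,S)$ the triple
$(g(t),J_+(t),J_-(t))$ is generalized K\"ahler, with three-form $H(t)$.
\end{thm}

The difficulty in Theorem \ref{mainthm} lies in showing that the flow of $X$
carries solutions of (\ref{PCF}) to solutions of (\ref{flow}). Once this is
known, one applies uniqueness for (\ref{flow}). That last step is the idea of
\cite{ST3}, and we keep it. The gauge equivalence itself is quoted in
\cite{ST3} from (\cite{ST2} Theorem 6.5); see also the account in \cite{GFS}.
It rests on a formula comparing the Chern and Bismut Ricci forms \cite{AI}, and
on the curvature identities of Ivanov and Papadopoulos (\cite{IP} section 3).
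Those identities are proved by comparing the full Riemannian and Bismut
curvature tensors, expanding $dH$ in the Bismut connection, and combining two
different traces of the first Bianchi identity with torsion. The equation for
$J$ is then a separate, longer computation with the Nijenhuis tensor
(\cite{ST3} Proposition 3.1).

We replace this chain by one observation. In holomorphic coordinates, the
pluriclosed condition says that the Christoffel symbols of the Bismut
connection satisfy
\begin{align} \label{key}
\del_l\gG_{Ak\bm} = \del_k\gG_{Al\bm}.
\end{align}
The trace of (\ref{key}) is already the required formula for the Ricci tensor.
The symmetric part of that formula gives the equation for $g$, its skew part
gives the equation for $H$, and its restriction to $T^{1,0}$ gives the equation
for $J$. We use no Bianchi identity and never commute covariant derivatives.
The linearity of (\ref{ODE}) also gives a quick proof that $T_+=T_-$, a point
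which the proof in \cite{ST3} leaves implicit.

What we offer as new is this derivation, not the formulas it produces.
Equations (\ref{RcLC}) and (\ref{identity}) below are in (\cite{IP} Proposition
3.1), and (\ref{alpha}) recovers the formula of \cite{AI}. The use of the trace
of the connection in holomorphic coordinates to study the one-loop equations
goes back to work on supersymmetric sigma models; see (\cite{Hull} section 2)
and its references. The commutator form of (\ref{ODE}) is in the spirit of
Uhlenbeck's trick and of the Lax flows of Hu \cite{Hu}. For other treatments of
the moving complex structure see \cite{GS} and \cite{FS}.

Section \ref{Riccisec} contains the local computation, and in section
\ref{mainsec} we deduce the two theorems.

\section{The Ricci curvature of a pluriclosed metric} \label{Riccisec}

Fix a pluriclosed structure $(g,J)$, set $H = d^c\omega$, and let
$\N = D - \frac12 g^{-1}H$ be the Bismut connection. Capital indices run over
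all $2n$ coordinates and lower case indices over the $n$ holomorphic ones.
Tensors are extended complex linearly. Forms are regarded as skew tensors, with
$(d\eta)_{AB} = \del_A\eta_B - \del_B\eta_A$ for a one-form and
$(d^*\eta)_{B\cdots} = -D^A\eta_{AB\cdots}$ in general. We write
$\N_A\del_B = \gG_{AB}^C\del_C$ and $\gG_{ABC} = \gG_{AB}^Eg_{EC}$, so that
\begin{align} \label{Koszul}
2\gG_{ABC} = \del_Ag_{BC} + \del_Bg_{AC} - \del_Cg_{AB} - H_{ABC}.
\end{align}

In any coordinates, put $u = \frac12\log|\det(g_{AB})|$. Since $H$ is skew we
have $\gG_{CB}^C = \del_Bu$, just as for $D$. The Ricci tensor of $\N$ is
therefore
\begin{gather} \label{Rc}
\begin{split}
\Rc^{\N}_{AB} :=&\ \del_C\gG_{AB}^C - \del_A\gG_{CB}^C + \gG_{AB}^E\gG_{CE}^C
- \gG_{AE}^C\gG_{CB}^E\\
=&\ \del_C\gG_{AB}^C - \gG_{AE}^C\gG_{CB}^E - (\N_Adu)_B.
\end{split}
\end{gather}
At the center of Riemannian normal coordinates, $du = 0$ and
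$\gG_{ABC} = -\frac12H_{ABC}$. There (\ref{Rc}) exceeds the same expression for
$D$ by $-\frac12D_CH_{ABC} - \frac14H_{AEC}H_{CBE}$, which shows that
\begin{align} \label{RcLC}
\Rc^{\N} = \Rc - \tfrac14H^2 + \tfrac12d^*H.
\end{align}

From now on the coordinates are holomorphic, so $u = \log\det(g_{k\bm})$ and
$\omega_{k\bm} = \ii g_{k\bm}$. The real form $H$ is determined by $H_{jkm}=0$
and $H_{jk\bm} = \del_jg_{k\bm} - \del_kg_{j\bm}$, and (\ref{Koszul}) becomes
\begin{align} \label{symbols}
\gG_{Akm} = 0, \qquad \gG_{jk\bm} = \del_kg_{j\bm}, \qquad
\gG_{\bj k\bm} = \del_{\bj}g_{k\bm} - \del_{\bm}g_{k\bj}.
\end{align}
The first equation says that $\N$ preserves $T^{1,0}$, that is, $\N J = 0$.

Next, the divergence formula $(d^*\omega)^B = -e^{-u}\del_A(e^u\omega^{AB})$,
with $\omega^{l\bm} = -\ii g^{l\bm}$, gives
\begin{align*}
\theta_k = -\ii(d^*\omega)_k = g_{k\bm}e^{-u}\del_l(e^ug^{l\bm})
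= \del_ku - g^{l\bm}\del_lg_{k\bm}.
\end{align*}
Define a local one-form by $\alpha_A = \gG_{Al}^l = g^{l\bm}\gG_{Al\bm}$. By
(\ref{symbols}),
\begin{align} \label{alphacomp}
\alpha_k = \del_ku - \theta_k, \qquad \alpha_{\bk} = \theta_{\bk}.
\end{align}
In other words $\alpha = \del u + \ii\,d^*\omega$, and so by (\ref{defs})
\begin{align} \label{alpha}
\rho = \ii\,d\alpha.
\end{align}

\begin{prop} \label{keyprop} For all vectors $Y$ and $Z$,
\begin{align} \label{identity}
\rho(Y,JZ) = \Rc^{\N}(Y,Z) + (\N_Y\theta)(Z).
\end{align}
\end{prop}

\begin{proof} First we check (\ref{key}) using (\ref{symbols}). For $A = j$ it
says that partial derivatives commute. For $A = \bj$ it reads
\begin{align*}
\del_l\del_{\bj}g_{k\bm} - \del_l\del_{\bm}g_{k\bj}
= \del_k\del_{\bj}g_{l\bm} - \del_k\del_{\bm}g_{l\bj},
\end{align*}
which is the equation $\del\delb\omega = 0$.

Now write $\gG_{Ak\bm} = \gG_{Ak}^pg_{p\bm}$ in (\ref{key}) and contract with
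$g^{l\bm}$. Since $g^{l\bm}\del_qg_{p\bm} = \gG_{pq}^l$, the result is
\begin{align*}
\del_l\gG_{Ak}^l + \gG_{Ak}^p\alpha_p = \del_k\alpha_A + \gG_{Al}^p\gG_{pk}^l.
\end{align*}
Take $B = k$ in the second line of (\ref{Rc}). Only holomorphic values of $C$
and $E$ contribute, because $\N$ preserves $T^{1,0}$. Hence
\begin{gather} \label{trace}
\begin{split}
\Rc^{\N}_{Ak} =&\ \del_l\gG_{Ak}^l - \gG_{Al}^p\gG_{pk}^l - (\N_Adu)_k\\
=&\ \del_k\alpha_A - \gG_{Ak}^p\alpha_p - (\N_Adu)_k\\
=&\ (d\alpha)_{kA} + \left(\N_A(\alpha - du)\right)_k.
\end{split}
\end{gather}
By (\ref{alpha}) and (\ref{alphacomp}), the last line equals
$\ii\rho_{Ak} - (\N_A\theta)_k$. This is (\ref{identity}) for $Z = \del_k$, and
the case $Z = \del_{\bk}$ follows by conjugation.
\end{proof}

\begin{cor} \label{keycor} With $P_+$ defined by (\ref{Pdef}), one has
\begin{align}
-2\rho^{1,1}(\cdot,J\cdot) + L_Xg =&\ -2\Rc + \tfrac12H^2, \label{geq}\\
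-2d^c\rho^{1,1} + L_XH =&\ \gD_dH, \label{Heq}\\
L_XJ =&\ [P_+,J]. \label{Jeq}
\end{align}
\end{cor}

\begin{proof} The symmetric part of $\rho(\cdot,J\cdot)$ is
$\rho^{1,1}(\cdot,J\cdot)$, and its skew part is
$\beta = \ii(\rho^{2,0} - \rho^{0,2})$. By the definition of $\N$ we have
$2\N\theta = L_Xg + d\theta + i_XH$. In view of (\ref{RcLC}), the symmetric part
of (\ref{identity}) is (\ref{geq}), and the skew part is
\begin{align} \label{skew}
2\beta = d^*H + d\theta + i_XH.
\end{align}
Splitting $d\rho = 0$ into types gives $d\rho^{2,0} = -\del\rho^{1,1}$ and
$d\rho^{0,2} = -\delb\rho^{1,1}$, so that $d\beta = d^c\rho^{1,1}$. As $dH=0$,
the exterior derivative of (\ref{skew}) is (\ref{Heq}).

Finally, take $A = j$ in the second line of (\ref{trace}). Using
(\ref{alphacomp}), then $\theta_j = g_{j\bm}X^{\bm}$ and (\ref{symbols}), we get
\begin{align*}
g(\del_j,P_+\del_k) = \Rc^{\N}_{jk} = -\del_k\theta_j + \gG_{jk}^p\theta_p
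= -g_{j\bm}\del_kX^{\bm}.
\end{align*}
Thus $P_+\del_k$ and $[X,\del_k]$ have the same $(0,1)$ part. Since $\ii - J$
annihilates $T^{1,0}$,
\begin{align*}
(L_XJ)\del_k = (\ii - J)[X,\del_k] = (\ii - J)P_+\del_k = [P_+,J]\del_k.
\end{align*}
Both sides of (\ref{Jeq}) are real, so this proves it.
\end{proof}

\section{Proof of main theorems} \label{mainsec}

Apart from the theory of ordinary differential equations and of linear
parabolic systems, we use two well-posedness statements on compact manifolds.
\begin{itemize}
\item[(A)] Every pluriclosed metric is the initial value of a unique maximal
smooth solution of (\ref{PCF}), and this solution consists of pluriclosed
metrics (\cite{ST1} Theorem 1.2).
\item[(B)] Two smooth solutions of (\ref{flow}) with the same initial value
$(g,H)$, where $dH=0$, agree as long as both exist (\cite{Str} Proposition 3.3).
\end{itemize}
The first is needed to state Theorem \ref{mainthm}. The second is the analogue
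of uniqueness for Ricci flow, and involves no complex structure.

\begin{proof}[Proof of Theorem \ref{mainthm}] Along (\ref{PCF}) the complex
structure is fixed, so $g = \omega(\cdot,J\cdot)$ and $H = d^c\omega$ satisfy
$\dt g = -2\rho^{1,1}(\cdot,J\cdot)$ and $\dt H = -2d^c\rho^{1,1}$. For any
time-dependent tensor $\eta$ we have
$\dt\phi_{\pm}^*\eta = \phi_{\pm}^*(\dt\eta + L_{X_{\pm}}\eta)$. Moreover
(\ref{flow}) is invariant under diffeomorphisms and under $H\mapsto -H$. By
(\ref{geq}) and (\ref{Heq}), each of the two pairs
\begin{align} \label{pairs}
\left(\phi_{\pm}(t)^*g_{\pm}(t),\ \pm\phi_{\pm}(t)^*d^c_{\pm}\omega_{\pm}(t)
\right), \qquad t\in[0,T_{\pm}),
\end{align}
therefore solves (\ref{flow}). By (\ref{GK}), both start from
$(g,d^c_+\omega_+)$.

Let $(g(t),H(t))$, $t\in[0,S)$, be any solution of (\ref{flow}) with this
initial value, and set $J_{\pm}(t) = \phi_{\pm}(t)^*J_{\pm}$. By (B), this
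solution equals (\ref{pairs}) for $t<\min(S,T_{\pm})$. At these times
$(g(t),J_{\pm}(t))$ is the pullback of $(g_{\pm}(t),J_{\pm})$. It is thus a
Hermitian structure whose three-form $d^c\omega$ is the closed form $\pm H(t)$,
and by (\ref{Jeq}) the family $J_{\pm}(t)$ solves (\ref{ODE}).

We claim that $S\leq T_{\pm}$. Suppose instead that $\tau = T_{\pm}<S$ for one
of the signs. Equation (\ref{ODE}) is linear, with coefficients smooth on
$M\times[0,\tau]$, so $J_{\pm}(t)$ extends smoothly to $[0,\tau]$. So does
$V(t) = \phi_{\pm}(t)^*X_{\pm}(t)$, since it is the vector field (\ref{defs}) of
$(g(t),J_{\pm}(t))$. The maps $\psi(t) = \phi_{\pm}(t)^{-1}$ satisfy
$\dt\psi = -V\circ\psi$, and so they extend to a smooth family of
diffeomorphisms on $[0,\tau]$. Hence $g_{\pm}(t) = \psi(t)^*g(t)$ extends
smoothly to a metric at time $\tau$, which by continuity is Hermitian and
pluriclosed on $(M,J_{\pm})$. By (A) the flow continues past $\tau$. This
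contradicts maximality and proves the claim.

Now take $(g(t),H(t))$ to be the longer lived of the two solutions
(\ref{pairs}), so that $S = \max(T_+,T_-)$. The claim gives $T_+ = T_- = S$. By
the second paragraph, the two pulled back metrics equal $g(t)$ on $[0,S)$, and
$(g(t),J_+(t),J_-(t))$ satisfies (\ref{GK}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bthm}] We have just shown that
$S\leq T_{\pm}$, that $J_{\pm}(t) = \phi_{\pm}(t)^*J_{\pm}$ solves (\ref{ODE}),
and that $(g(t),J_+(t),J_-(t))$ is generalized K\"ahler with three-form $H(t)$.
By (\ref{symbols}), $J_{\pm}(t)$ is parallel for $D\mp\frac12g^{-1}H$. Thus
$\gD^{\pm}J_{\pm}(t) = 0$, and $J_{\pm}(t)$ solves (\ref{PDE}) as well. Equation
(\ref{ODE}) is a linear ordinary differential equation and (\ref{PDE}) is a
linear strictly parabolic system, so neither has another solution with the same
initial value.
\end{proof}

\end{document}
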